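\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{proof}{\noindent{\bf Proof:}\ }{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Global strong solutions in critical spaces for barotropic viscous fluids: the sharp range of Lebesgue exponents}
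\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the barotropic Navier-Stokes system in dimension $N\geq2$ near a constant state, when the high frequencies of the density and of the momentum lie in critical Besov spaces built on $L^p$. For $p<\frac{8N}{N-1}$ we prove that small data generate a unique global solution, whose velocity gradient is integrable in time along every particle path. For $p>\frac{8N}{N-1}$ we prove that this estimate is false. The best range known before was $p<\min(2N,\frac{6N}{N-1})$. We also weaken the low frequency hypothesis, with a regularity threshold which is sharp for $N\geq3$. In particular the estimate holds in the whole range $p<2N$ of the local theory if and only if $N\leq5$. For $N\geq7$ the constant state is even unstable in $L^\infty$ for some $p<2N$.
\end{abstract}

\section{Introduction}
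The density $\rho$ and the velocity $u$ of a viscous barotropic fluid filling $\R^N$, $N\geq 2$, obey
\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-\cA u+\n P(\rho)=0,\\
(\rho,\rho u)_{|t=0}=(\rho_0,m_0).
\end{cases}
\end{equation}
Here $\cA=\mu\D+(\lambda+\mu)\n\dv$ has constant coefficients, with $\mu>0$ and $\nu=\lambda+2\mu>0$. The pressure is smooth and $P'(1)>0$. After a rescaling we may assume $P'(1)=1$. We write
$$a=\rho-1,\qquad m=\rho u,\qquad z=(a,m),$$
and $\cP$ is the projector on divergence free fields. A solution is a distributional solution such that $z$ is continuous in time with values in $\mathcal D'$.

Smooth local solutions go back to Nash \cite{Nash}, and global ones near equilibrium to Matsumura and Nishida \cite{MN}. Hoff \cite{Hoff} obtained global weak solutions for discontinuous data. Up to a change of the pressure law, (\ref{NS}) is invariant under $(\rho,u)\mapsto(\rho,lu)(l^2t,lx)$, so the spaces $B^{N/p}_{p,1}\times B^{N/p-1}_{p,1}$ are critical for $(a,u)$. In these spaces the system is locally well posed for $p<2N$ \cite{D01,D14} and ill posed for $p\geq2N$ \cite{CMZ15,IO}.

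The global theory needs an additional hypothesis on the low frequencies, which propagate as sound waves. Danchin \cite{D00} treated $p=2$. Charve and Danchin \cite{CD}, Chen, Miao and Zhang \cite{CMZ}, and Haspot \cite{H} kept the low frequencies in $B^{N/2-1}_{2,1}$ and put the high frequencies in $L^p$ spaces. When $a$ and $u$ have the same exponent, they need $p\leq4$. Guo, Song and Yang \cite{GSY} reached $p<6$ for $N=3$, with the low frequencies of $(a_0,m_0)$ in $B^{7/r-3}_{r,1}$, and raised the question of the range $p<2N$ in higher dimension. The best result we know is due to Chen and Guo \cite{CG}. It covers
$$p<\min\Big(2N,\frac{6N}{N-1}\Big),$$
with the low frequencies of $(a_0,m_0)$ in $B^\tau_{r,1}$, where $\tau<\frac{3N}{2r}-\frac{N+1}2$, $2\leq r\leq p\leq 2r$ and $r<\frac{3N}{N-1}$.

Our goal is to find the exact range. We measure the data by
\begin{equation}\label{data}
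\begin{aligned}
\|z_0\|_{p,r,\tau}={}&\sum_{j<0}\Big(2^{j\tau}\|\D_jz_0\|_{L^r}+2^{j(\frac Nr-1)}\|\D_j\cP m_0\|_{L^r}\Big)\\
&+\sum_{j\geq0}2^{j\frac Np}\Big(\|\D_ja_0\|_{L^p}+2^{-j}\|\D_jm_0\|_{L^p}\Big),
\end{aligned}
\end{equation}
and we set
$$p_*=\frac{8N}{N-1},\qquad
\tau_*(r)=\begin{cases}\frac5{2r}-\frac98&\mbox{if $N=2$ and $r\leq4$},\\[1mm] \frac{2N}r-\frac{N+1}2&\mbox{otherwise.}\end{cases}$$
The hypothesis of \cite{D00,CD,CMZ,H} corresponds to $r=2$ and $\tau=\frac N2-1<\tau_*(2)$. Below, $f^h$ is the high frequency part of $f$ (see Section \ref{s2}) and $X$ is the flow of $u$.

\begin{theorem}\label{th1}
Let $N\geq2$, $4\leq p<p_*$, $2\leq r\leq p$ and $\tau<\tau_*(r)$. There are $\e_0,C>0$ such that, if $\|z_0\|_{p,r,\tau}\leq\e_0$, then (\ref{NS}) has a global solution with
\begin{equation}\label{class}
\inf\rho>0,\quad a\in C(\R^+;B^{\frac Np}_{p,1}),\quad u\in L^2_{loc}(\R^+;B^{\frac Np}_{p,1}),\quad \n u\in L^1_{loc}(\R^+;B^{\frac Np}_{p,1}).
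\end{equation}
It is unique in this class. Moreover $m^h\in C(\R^+;B^{N/p-1}_{p,1})$ and
\begin{equation}\label{est}
\begin{aligned}
\|a\|_{L^\infty(B^{\frac Np}_{p,1})}+\|a^h\|_{L^1(B^{\frac Np}_{p,1})}&+\|m^h\|_{L^\infty(B^{\frac Np-1}_{p,1})}+\|u^h\|_{L^1(B^{\frac Np+1}_{p,1})}\\
&+\sup_{y\in\R^N}\int_0^\infty|\n u(t,X(t,y))|\,dt\leq C\|z_0\|_{p,r,\tau}.
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}\rm
Exponents $p<4$ are covered by embedding. The theorem applies to all the data of \cite{GSY,CG}. The range of $p$ goes from $p<4$ to $p<16$ for $N=2$, from $p<6$ to $p<12$ for $N=3$, and from $p<8$ to $p<\frac{32}3$ for $N=4$. For $N\leq4$ it thus passes the threshold $2N$. This does not contradict \cite{CMZ15,IO}, which concern the pair $(a,u)$: we prescribe $m_0$, and we claim no bound for $u$ in $L^\infty(B^{N/p-1}_{p,1})$.
\end{remark}

\begin{remark}\rm
If $2\leq r<\frac{2N}{N-1}$ one may take $\tau=\frac Nr-1$. Hence, for $N=2$ and every $r<4$, smallness of $(a_0,u_0)$ in $(B^{2/r-1}_{r,1}\cap B^{2/r}_{r,1})\times B^{2/r-1}_{r,1}$ gives a global solution, with no hypothesis based on $L^2$.
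\end{remark}

The second theorem shows that $p_*$ and $\tau_*$ are the true thresholds for (\ref{est}).

\begin{theorem}\label{th2}
Let $N\geq2$. In each of the following cases there are $c>0$ and Schwartz data with $\rho^n_0=1$ and $\e_n=\|z_0^n\|_{p,r,\tau}\to0$, whose smooth solutions exist on intervals $[0,T_n]$ and satisfy $u^n(t,0)=0$ together with the stated bound.
\begin{enumerate}
\item If $p>p_*$, the data have spectrum in $\{9\leq|\xi|\leq11\}$, and
\begin{equation}\label{infl}
\int_0^{T_n}|\dv u^n(t,0)|\,dt\geq\begin{cases}c&\mbox{if }N\geq3,\\ c\,|\log\e_n|^{-1/2}&\mbox{if }N=2.\end{cases}
\end{equation}
\item If $\tau>\frac{2N}r-\frac{N+1}2$, the data have spectrum in $\{|\xi|\leq\frac12\}$, and (\ref{infl}) holds.
\item If $N\geq6$ and $p>\frac{8N-4}{N-3}$, the data have spectrum in $\{9\leq|\xi|\leq11\}$, and $\|\rho^n(T_n)-1\|_{L^\infty}\geq c$.
\end{enumerate}
\end{theorem}

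\begin{remark}\rm
We have $2N\leq p_*$ exactly when $N\leq5$, and $\frac{8N-4}{N-3}<2N$ for $N\geq7$. So (\ref{est}) holds for all $p<2N$ if and only if $N\leq5$. For $N\geq7$ not even the smallness of $\rho-1$ holds in the whole range $p<2N$. In cases 1 and 3 the data have no low frequencies, so no assumption on the low frequencies can help.
\end{remark}

\begin{remark}\rm
The last term of (\ref{est}) makes the flow bi-Lipschitz uniformly in time. It is smaller than the norm $\|\n u\|_{L^1(\R^+;L^\infty)}$ controlled in \cite{H}, which we do not estimate, and Theorem \ref{th2} rules out a bound for either. We leave open the endpoints $p=p_*$ and $\tau=\tau_*$, and the best $\tau$ when $N=2$ and $r<4$. Theorem \ref{th2} does not assert blow-up: for $p>p_*$ there may be global solutions that do not satisfy (\ref{est}).
\end{remark}

We now return to the setting of \cite{H}, where the velocity is prescribed and has its own exponent. Let $\|f\|_{\widetilde B^{s,t}_{2,p,1}}=\sum_{j<0}2^{js}\|\D_jf\|_{L^2}+\sum_{j\geq0}2^{jt}\|\D_jf\|_{L^p}$.

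\begin{corollary}\label{co1}
Let $1\leq p_1\leq p<p_*$ and $\frac1p+\frac1{p_1}>\max(\frac1N,\frac{N+1}{4N})$. If $a_0$ is small in $\widetilde B^{N/2-1,N/p}_{2,p,1}$ and $u_0$ is small in $\widetilde B^{N/2-1,N/p_1-1}_{2,p_1,1}$, then (\ref{NS}) with $m_0=\rho_0u_0$ has a unique global solution in the class (\ref{class}), with $\max(p,4)$ in place of $p$.
\end{corollary}

Without external force, the hypotheses of \cite[Theorem 1]{H} imply these. The conditions $\frac1p+\frac1{p_1}\geq\frac12$ and $\frac1{p_1}\leq\frac1p+\frac1N$ of that theorem are gone, and uniqueness needs no further restriction. The next corollary shows that $p_*$ limits the decay of the data at infinity, and not their smoothness.

\begin{corollary}\label{co2}
Let $p,r,\tau$ be as in Theorem \ref{th1}, $p\leq q<\infty$ and $s>0$. Replace the second sum in (\ref{data}) by
$$\sum_{j\geq0}2^{js}\big(\|\D_ja_0\|_{L^p}+2^{-j}\|\D_jm_0\|_{L^p}\big)+\sum_{j\geq0}2^{j\frac Nq}\big(\|\D_ja_0\|_{L^q}+2^{-j}\|\D_jm_0\|_{L^q}\big).$$
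Then Theorem \ref{th1} holds with $q$ in place of $p$ in the function spaces of its conclusion.
\end{corollary}

Two ideas lie behind Theorem \ref{th1}. First, a sound wave of frequency $2^j\ll1$ lives for a time $4^{-j}$ and travels a distance $4^{-j}$. We therefore measure it in $L^2$ on cubes of that size, and sum over the cubes in $\ell^p$. The linear flow is bounded for this norm, whereas it is not uniformly bounded on $L^p$. Second, in high frequencies we build the effective velocity from the momentum and a density-weighted average of $u$. This avoids the product $a\cA u$, which is responsible for the condition $p<2N$.

Several tools are borrowed. The effective velocity is Haspot's \cite{H}, and is related to Hoff's effective flux \cite{Hoff}. The use of the momentum in low frequencies comes from \cite{HZ,GSY}. Strichartz estimates were brought to the critical theory by Danchin \cite{D02}, and local smoothing by Chen and Guo \cite{CG}. Norms of Wiener amalgam type appear for instance in \cite{BLT,KKS}. The weighted average is Favre's \cite{F}, and our uniqueness proof adapts the Lagrangian method of \cite{D14}. In Theorem \ref{th2}, an oscillating flow feeds the low frequencies as in \cite{BP}, and the resulting sound wave then focuses.

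Section \ref{s2} introduces the function spaces, and Section \ref{s3} treats the linearized system in low frequencies. Theorem \ref{th1} is proved in Section \ref{s4}, the corollaries in Section \ref{s5} and Theorem \ref{th2} in Section \ref{s6}. Three technical lemmas are proved in the appendix.

\section{Littlewood-Paley theory and Besov spaces}\label{s2}
\subsection{Homogeneous Besov spaces and classical estimates}
Let $\chi$ be smooth and radial, equal to $1$ for $|\xi|\leq\frac34$ and to $0$ for $|\xi|\geq\frac43$. We set $S_j=\chi(2^{-j}D)$, $\D_j=S_{j+1}-S_j$ and $\widetilde\D_j=\D_{j-1}+\D_j+\D_{j+1}$. We often write $f_j=\D_jf$. Besov spaces are homogeneous, $\|f\|_{B^s_{p,1}}=\sum_j2^{js}\|f_j\|_{L^p}$, and we only consider distributions for which $S_jf\to0$ uniformly as $j\to-\infty$. An integer $J\geq0$, depending only on $N,\mu,\lambda$, is fixed in Proposition \ref{high}. We set $f^\ell=S_Jf$ and $f^h=f-f^\ell$. Constants may depend on $J$. The space $L^\alpha_tL^\beta_x$ is written $L^\alpha L^\beta$.

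Let $\|f\|_\omega=\sum_j\omega_j\|f_j\|_{L^q}$, where $1<c\leq\omega_{j+1}/\omega_j\leq C$. For $F$ smooth with $F(0)=0$,
\begin{equation}\label{tame}
\|fg\|_\omega\lesssim\|f\|_{L^\infty}\|g\|_\omega+\|g\|_{L^\infty}\|f\|_\omega,\qquad\|F(f)\|_\omega\leq C(\|f\|_{L^\infty})\|f\|_\omega .
\end{equation}
The proofs given in \cite[Chapter 2]{BCD} for $\omega_j=2^{js}$, $s>0$, use only this property of the weight. If $w$ has spectrum in an annulus $|\xi|\sim2^j$, then \cite[Chapter 2]{BCD}
\begin{equation}\label{heat}
\|w\|_{L^\infty L^q}+4^j\|w\|_{L^1L^q}\lesssim\|w(0)\|_{L^q}+\|\p_tw-\cA w\|_{L^1L^q}.
\end{equation}
Now let $f$ have spectrum in $|\xi|\sim1$. The Strichartz estimates \cite{KT} state that
\begin{equation}\label{str}
\|e^{\pm it|D|}f\|_{L^\alpha L^b}\lesssim\|f\|_{L^2}\quad\mbox{if}\quad\alpha>2,\quad b<\infty,\quad\frac1\alpha\leq\frac{N-1}2\Big(\frac12-\frac1b\Big).
\end{equation}
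For $N=2$, the local smoothing theorem of Guth, Wang and Zhang \cite{GWZ} gives, after scaling, $\|e^{\pm it|D|}f\|_{L^4([0,T]\times\R^2)}\lesssim T^{1/4+\e}\|f\|_{L^4}$ for $T\geq1$ and $\e>0$. We interpolate this with (\ref{str}) for $(\alpha,b)=(8,4)$ and get
\begin{equation}\label{ls}
\|e^{\pm it|D|}f\|_{L^4([0,T]\times\R^2)}\lesssim T^{\frac38-\frac1{2\beta}+\e}\|f\|_{L^\beta},\qquad2\leq\beta\leq4 .
\end{equation}

Finally we use the classical local theory, see for instance \cite{MN,D01}. Data in $H^\infty$ with $\inf\rho_0>0$ have a unique maximal solution in $C([0,T^*);H^\infty)$. It continues as long as $\inf\rho>0$ and $(a,u)$ is bounded in $H^k$ for one integer $k>\frac N2+2$. We call these solutions smooth.

\subsection{Norms localized at the acoustic scale}
Fix $p\geq4$. For $j\leq J$ let $R_j=4^{J-j}$. We tile $\R^+$ by dyadic intervals $I$ and $\R^N$ by dyadic cubes $Q$, all of side $R_j$, and call $I\times Q$ a $j$-cell. If $V$ is a mixed Lebesgue space, we set
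$$[f]_{j,V}=\sum_I\Big(\sum_Q\|f\|_{V(I\times Q)}^p\Big)^{1/p}.$$
The norm $[f]'_{j,V}$ is defined in the same way with $p/2$ in place of $p$. Functions defined on $[0,T)$ are extended by zero. For $f=f(x)$ we set $|f|_{j,\beta}=(\sum_Q\|f\|^p_{L^\beta(Q)})^{1/p}$.

Let $\cK_j(x)=2^{jN}(1+2^j|x|)^{-4N}$. If $f$ has spectrum in a ball of radius $C2^j$, then $|\n^nf|\lesssim2^{nj}\cK_j*|f|$. Also $\cK_i*\cK_k\lesssim\cK_k$ for $i\geq k-3$.

\begin{lemma}\label{cells}
Let $j,k,l\leq J$.
\begin{enumerate}
\item Convolution with $\cK_l$ is bounded for $[\cdot]_{j,V}$. If $\beta\leq\beta'$, then
$$[\cK_j*f]_{j,L^\alpha L^{\beta'}}\lesssim2^{jN(\frac1\beta-\frac1{\beta'})}[f]_{j,L^\alpha L^\beta}.$$
Both facts also hold for the primed norms.
\item $[f]_{k,V}\leq4^{(N+1)|j-k|}[f]_{j,V}$.
\item If $l\leq j$, then
\begin{align}
[f]_{l,L^b_xL^1_t}&\lesssim4^{(j-l)N(\frac1b-\frac2p)_+}[f]'_{j,L^1L^b},\label{c1}\\
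[f]_{l,L^1L^2}&\lesssim4^{(j-l)N(\frac12-\frac2p)}\,2^{-j}[f]'_{j,L^2L^2},\label{c2}\\
[f]_{l,L^1L^2}&\lesssim4^{(J-l)N(\frac12-\frac2p)}\|f\|_{L^1L^{p/2}}.\label{c3}
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
A translate of a cube meets at most $2^N$ cubes of the tiling. So translations in $x$ are uniformly bounded, and hence so is convolution with $\cK_l$. Since $2^jR_j\geq1$, convolution with $\cK_j$ maps $L^\beta(Q)$ to $L^{\beta'}(Q+R_j\mathbf k)$ with norm $\lesssim2^{jN(1/\beta-1/\beta')}\la\mathbf k\ra^{-2N}$. This proves 1. Item 2 follows by counting cells.

For (\ref{c1}) and (\ref{c2}), split the time axis into intervals of length $R_j$, and for (\ref{c2}) apply Cauchy-Schwarz on each. The norms $L^b_xL^1_t$ and $L^2L^2$ on a large cube are the $\ell^b$ and $\ell^2$ sums of the norms on its subcubes. Apply H\"older's inequality to these sums and use $\ell^{p/2}\subset\ell^p$. Inequality (\ref{c3}) follows from those of H\"older and Minkowski.
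\end{proof}

\section{The linearized system in low frequencies}\label{s3}
System (\ref{NS}) reads
\begin{equation}\label{mom}
\p_tz-\mathcal Lz=\mathcal N(z):=(0,-\dv\Phi_1-\n\Phi_2-\cA\Phi_3),
\end{equation}
where $\mathcal Lz=(-\dv m,\cA m-\n a)$ and
$$\Phi_1=\frac{m\otimes m}{1+a},\qquad\Phi_2=P(1+a)-P(1)-a,\qquad\Phi_3=\frac{am}{1+a}.$$
We write $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ and $\cG(t)=e^{t\mathcal L}$.

On $\cP m$ the semigroup is $e^{\mu t\D}$. On the acoustic part $(a,m-\cP m)$, for small $\xi$, the eigenvalues of $\mathcal L$ are
$$-\tfrac\nu2|\xi|^2\pm i|\xi|\sqrt{1-\nu^2|\xi|^2/4}=\pm i|\xi|-\tfrac\nu2|\xi|^2+O(|\xi|^3).$$
The spectral projectors satisfy the estimates of a symbol of order $0$. On a compact annulus all eigenvalues have real part $\leq-c$. Consequently, for $l<J$,
\begin{equation}\label{split}
\cG(t)\widetilde\D_l=\cG^H_l(t)+\cG^W_l(t),\qquad\cG^W_l(t)=\sum_\pm e^{\pm it|D|}\mathcal W^\pm_l(t),
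\end{equation}
where the symbols of $\cG^H_l$ and $\mathcal W^\pm_l$ are supported in $|\xi|\sim2^l$ and have $n$-th derivatives $O(2^{-ln}e^{-c4^lt})$. For $l\leq l_0$, with $l_0<0$ fixed, $\cG_l^H$ is the solenoidal part and $\cG^W_l$ the acoustic part. For $l_0<l<J$ we take $\cG^W_l=0$.

The kernels of $\cG^H_l(t)$ and $\mathcal W^\pm_l(t)$ are $O(e^{-c4^lt}\cK_l)$. By nonstationary phase, for every $K$,
\begin{equation}\label{cone}
\mbox{the kernel of }\cG_l^W(t)\mbox{ is }O\big(e^{-c4^lt}2^{lN}\la2^lx\ra^{-K}\big)\mbox{ for }|x|\geq2t.
\end{equation}
We set $\cD_lg(t)=\int_0^t\cG(t-t')\widetilde\D_lg(t')\,dt'=\cD^H_lg+\cD^W_lg$.

We now fix the exponents. If $N=2$, let $\alpha=b=4$ and $\sigma=\frac12$. If $N\geq3$, let $\sigma=\frac N2-1+\frac1\alpha$, with $\alpha>2$ close to $2$, and choose $b\geq p$ such that (\ref{str}) holds. Since $p<p_*$ and $\tau<\tau_*(r)$, we can arrange in both cases that
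\begin{equation}\label{cond}
\sigma+1>N-\frac{4N}p,\qquad b>\frac p4,\qquad\tau\leq\sigma-N+\frac{2N}r,\qquad 0<\sigma<\frac N2 .
\end{equation}
With $\theta=\frac Nb-1+\frac2\alpha$, the norm of the $l$-th block will be
$$\tn f_l=2^{l\sigma}[f]_{l,L^\infty L^2}+2^{l\theta}[f]_{l,L^\alpha L^b}.$$

\begin{proposition}\label{lin1}
For $l<J$ and $\e>0$ we have
\begin{align}
[\cD_lg]_{l,L^\infty L^2}&\lesssim[g]_{l,L^1L^2},\label{la}\\
2^{l\theta}[\cD^H_lg]_{l,L^\alpha L^b}&\lesssim2^{l(\frac Nb-1)}[g]_{l,L^b_xL^1_t},\label{lb}\\
2^{l\theta}[\cD^W_lg]_{l,L^\alpha L^b}&\lesssim2^{l\sigma}[g]_{l,L^1L^2}&&\mbox{if }N\geq3,\label{lc}\\
[\cD^W_lg]_{l,L^4L^4}&\lesssim2^{l(\tau_*(\beta)-\e)}[g]_{l,L^1L^\beta}&&\mbox{if }N=2,\ 2\leq\beta\leq4.\label{ld}
\end{align}
The same holds for $g=\delta_{t=t_0}f$, with $|f|_{l,\cdot}$ on the right. Suppose moreover that $N=2$, $l\leq j\leq J$, and that the spectrum of $g$ lies in the support of the symbol of $\D_l$. Then
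\begin{equation}\label{le}
[\cD^W_lg]_{l,L^4L^4}\lesssim2^{-\e l}\,2^{\frac{j-l}2}\,2^{(j-l)(1-\frac8p)_+}[g]'_{j,L^1L^2}.
\end{equation}
\end{proposition}
\begin{proof}
Let $g$ be supported in one $l$-cell, and measure the result on the cell shifted by $R_l(n,\mathbf k)$, $n\geq0$. By Young's inequality for sequences, it is enough to prove (\ref{la})--(\ref{ld}) in this situation with an extra factor $e^{-cn}\la\mathbf k\ra^{-2N}$.

For $\cD^H_l$ this follows from $|\cD^H_lg|\lesssim e^{-cn}\cK_l*\int|g|\,dt$, together with $2^{l\theta}R_l^{1/\alpha}\sim2^{l(N/b-1)}$.

For $\cD^W_l$, Minkowski's inequality reduces us to $g=\delta_{t=t_0}f$. If $|\mathbf k|\leq C(n+1)$, we use Plancherel's identity, (\ref{str}), or (\ref{ls}) with $T=(n+1)2^lR_l$, all rescaled to the frequency $2^l$. This gives the stated powers of $2^l$. The operators $\mathcal W_l^\pm$ supply a factor $e^{-cn}$, which absorbs the powers of $n$ and $\la\mathbf k\ra$. If $|\mathbf k|>C(n+1)$, then (\ref{cone}) gives a factor $e^{-cn}(2^{-l}|\mathbf k|)^{-K}$ with $K$ arbitrary, which is more than we need.

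To prove (\ref{le}) we may assume that $l\leq l_0$ and that $g$ is supported in $I\times\R^2$, where $I=[t_0,t_1)$ has length $R_j$. Let $f=\cD^W_lg$. For $t\leq R_j$, cut the kernel of $\cG^W_l(t)$ at $|x|=2R_j$. The outer part is $O(\cK_l)$ by (\ref{cone}). The inner part is therefore bounded on $L^2$, and it only couples cubes of side $R_j$ at distance $O(R_j)$. Hence $[1_If]'_{j,L^\infty L^2}\lesssim[g]'_{j,L^1L^2}$. Since $|f|\lesssim\cK_j*|f|$, Lemma \ref{cells} and H\"older's inequality give
$$[1_If]_{l,L^\infty L^4}\lesssim2^{j/2}\,2^{(j-l)(1-\frac8p)_+}[g]'_{j,L^1L^2}.$$
As $|I|^{1/4}\lesssim2^{-l/2}$, this proves (\ref{le}) on $I$. It also bounds $|f(t_1)|_{l,4}$. For $t\geq t_1$ we have $f(t)=\cG^W_l(t-t_1)f(t_1)$, and we apply (\ref{ld}) with $\beta=4$, for which $\tau_*(4)=-\frac12$.
\end{proof}

Let $\sigma_0=\sigma$ if $N\geq3$ and $\sigma_0=0$ if $N=2$. For $j<J$ we set
$$\sN_j(g)=2^{j\sigma_0}[g]_{j,L^2L^2}+2^{j\frac Nb}[g]_{j,L^1L^b},$$
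and we define $\sN'_j$ in the same way with the primed norms. We also set $\sN_J(g)=\|g\|_{L^1L^p}$ and $\sN'_J(g)=\|g\|_{L^1L^{p/2}}$.

\begin{proposition}\label{lin2}
There are $\delta>0$ and $L_1$ with the following property. Let $l<J$, $j\leq J$, and let the spectrum of $g$ lie in the support of the symbol of $\D_l$. Then
\begin{align}
2^l\tn{\cD_lg}_l&\lesssim2^{L_1|j-l|}\sN_j(g),\label{near}\\
2^l\tn{\cD_lg}_l&\lesssim2^{-\delta(j-l)}\sN'_j(g)\qquad\mbox{if }j\geq l.\label{far}
\end{align}
Moreover
\begin{equation}\label{sharpnorm}
\|z_0\|_\sharp:=\sum_{l<J}\tn{\cG(t)\D_lz_0}_l+\sum_{j\geq J}2^{j\frac Np}\big(\|\D_ja_0\|_{L^p}+2^{-j}\|\D_jm_0\|_{L^p}\big)\lesssim\|z_0\|_{p,r,\tau}.
\end{equation}
\end{proposition}
\begin{proof}
For $j=l$, (\ref{near}) follows from (\ref{la})--(\ref{ld}) with $\beta=2$, since $[g]_{l,L^1L^2}\lesssim2^{-l}[g]_{l,L^2L^2}$. The other values of $j$ follow from Lemma \ref{cells}.

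We turn to (\ref{far}). By (\ref{c2}), or by (\ref{c3}) if $j=J$,
$$[g]_{l,L^1L^2}\lesssim2^{(j-l)(N-\frac{4N}p)}2^{-j(1+\sigma_0)}\sN'_j(g).$$
The first condition in (\ref{cond}) then settles the terms estimated by (\ref{la}) and (\ref{lc}).

Next, $[g]'_{j,L^1L^b}\lesssim2^{-jN/b}\sN'_j(g)$. For $j=J$ this uses $|g|\lesssim\cK_J*|g|$. So (\ref{lb}) and (\ref{c1}) give the factor $2^{-(j-l)\min(N/b,\,4N/p-N/b)}$, and the exponent is positive because $b>p/4$.

It remains to treat $\cD^W_l$ when $N=2$. Inequality (\ref{ld}) with $\beta=2$ and inequality (\ref{le}) give
$$2^l[\cD^W_lg]_{l,L^4L^4}\lesssim\min\big(2^{l/9}2^{(j-l)/2},\ 2^{-\e l}2^{-\delta_1(j-l)}\big)\sN'_j(g),$$
where $\delta_1=\frac12-(1-\frac8p)_+$ is positive since $p<16$. We take the geometric mean with weights $9\e$ and $1-9\e$, with $\e$ small.

Finally we prove (\ref{sharpnorm}). For each fixed $l$ we have $\tn{\cG(t)\D_lz_0}_l\leq C_l\|\D_lz_0\|_{L^p}$, so we may assume $l\leq l_0$. H\"older's inequality gives $|f|_{l,\beta}\lesssim4^{-lN(1/\beta-1/r)}\|f\|_{L^r}$ for $\beta\leq r$. With $\beta=2$ and (\ref{cond}), this bounds the terms (\ref{la}) and (\ref{lc}) by $2^{l\tau}\|\D_lz_0\|_{L^r}$. The term (\ref{ld}) has the same bound, with $\beta=\min(r,4)$. The term (\ref{lb}) is $2^{l(N/b-1)}|\D_l\cP m_0|_{l,b}$. If $r\leq b$, Lemma \ref{cells} bounds it by $2^{l(N/r-1)}\|\D_l\cP m_0\|_{L^r}$. If $r>b$, then $N=2$, and H\"older's inequality bounds it by $2^{l\tau_*(r)}\|\D_lz_0\|_{L^r}$.
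\end{proof}

\section{The proof of Theorem \ref{th1}}\label{s4}
\subsection{Strategy of the proof}
In low frequencies we use (\ref{mom}) and Proposition \ref{lin2}. In high frequencies (\ref{mom}) loses derivatives, because $m=u+au$ is no smoother than $a$. The equation for $u$ is also unsuitable when $p\geq2N$, because of the product $a\cA u$. We therefore remove from $m_j$ only its rough part, and set
\begin{equation}\label{eff}
U_j=\frac{S_jm}{S_j\rho},\qquad v_j=m_j-\widetilde\D_j(U_ja_j),\qquad w_j=v_j+\frac1\nu\n(-\D)^{-1}a_j .
\end{equation}
Here $U_j$, $v_j$ and $w_j$ are new unknowns, and not dyadic blocks. The field $U_j$ is close to $u$, so that $v_j$ is close to $u_j$. Unlike that of $S_ju$, the time derivative of $U_j$ is given by the two conservation laws. The last term of $w_j$ is Haspot's correction, which cancels the pressure.

\subsection{Estimates in high frequencies}
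Let $z$ be a smooth solution on $[0,T]$, and let $2\leq q<\infty$ and $s>0$. We set $\omega_j=2^{js}\min(1,2^{(N+2)(j-J)})$ and
\begin{gather*}
A_j=\|a_j\|_{L^1L^q\cap L^\infty L^q},\quad M_j=\|m_j\|_{L^1L^q\cap L^2L^q},\quad D_j=\|a_j(0)\|_{L^q}+2^{-j}\|m_j(0)\|_{L^q},\\
Y_{q,s}=\sum_{j\geq J}2^{js}\big(A_j+M_j+2^{-j}\|m_j\|_{L^\infty L^q}+2^j\|u_j\|_{L^1L^q}\big),\\
Y^\ell_{q,s}=\sum_{j<J}\omega_j\|z_j\|_{L^1L^q\cap L^\infty L^q},\\
\eta=\|a\|_{L^\infty L^\infty}+\big\|\|u\|_{L^\infty}\big\|_{L^2_t+L^\infty_t}+\big\|\|\n u\|_{L^\infty}\big\|_{L^1_t+L^\infty_t}+\sup_{j\geq J}2^{-j}\|S_jm\|_{L^\infty L^\infty}.
\end{gather*}

\begin{proposition}\label{high}
There is $J=J(N,\mu,\lambda)$ such that, if $\eta\leq\eta_0(q,s)$, then, uniformly in $T$,
$$Y_{q,s}\lesssim\sum_{j\geq J}2^{js}D_j+\eta Y^\ell_{q,s}.$$
\end{proposition}
\begin{proof}
Let $j\geq J$. We have $S_j\rho\geq\frac12$, and
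$$S_j\rho\,(U_j-u)=S_j(\rho u)-uS_j\rho,\qquad S_j\rho\,\p_tU_j=S_j\p_tm+U_j\dv S_jm .$$
Therefore
\begin{equation}\label{U}
\begin{gathered}
\|U_j\|_{L^\infty}\lesssim\min(\|u\|_{L^\infty},2^j\eta),\qquad\|U_j-u\|_{L^\infty}\lesssim2^{-j}\|\n u\|_{L^\infty},\\
\|\p_tU_j\|_{L^\infty}\lesssim2^j\big(\|\n u\|_{L^\infty}+\|u\|^2_{L^\infty}+\|a\|_{L^\infty}\big).
\end{gathered}
\end{equation}
Since $v_j-u_j=\widetilde\D_j\big([\D_j,u]a+(u-U_j)a_j\big)$, Lemma \ref{comm} gives
\begin{equation}\label{Gam}
\|v_j-u_j\|_{L^q}\lesssim\Gamma_j:=2^{-j}\|\n u\|_{L^\infty}\sum_{|k-j|\leq2}\|a_k\|_{L^q}+\|a\|_{L^\infty}\sum_{k\geq j-5}\|u_k\|_{L^q}.
\end{equation}
From $\cA w_j=\cA v_j-\n a_j$ and $\dv w_j=\dv v_j-\nu^{-1}a_j$ we obtain
\begin{align*}
\p_tw_j-\cA w_j={}&\cA(u_j-v_j)-\D_j(\dv\Phi_1+\n\Phi_2)\\
&-\widetilde\D_j(\p_tU_j\,a_j-U_j\dv m_j)-\nu^{-1}\n(-\D)^{-1}\dv m_j,\\
\p_ta_j+u\cdot\n a_j+\nu^{-1}a_j={}&-\dv w_j-\dv(u_j-v_j)-\sum_i[\p_i\D_j,u^i]a .
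\end{align*}
Set
$$B_j=2^{-j}\|w_j\|_{L^\infty L^q}+2^j\|w_j\|_{L^1L^q},\qquad E_j=2^j\|\Gamma_j\|_{L^1}+\|\D_j\Phi\|_{L^1L^q}+\eta(A_j+M_j).$$
We apply (\ref{heat}) to the first equation. We multiply the second by $|a_j|^{q-2}a_j$ and integrate. With (\ref{U}), (\ref{Gam}) and Lemma \ref{comm}, this gives
$$B_j\lesssim D_j+2^{-j}M_j+E_j,\qquad A_j\lesssim D_j+B_j+E_j .$$
On the other hand, (\ref{eff}) and (\ref{U}) give
$$M_j+2^{-j}\|m_j\|_{L^\infty L^q}\lesssim A_j+B_j,\qquad2^j\|u_j\|_{L^1L^q}\lesssim A_j+B_j+E_j .$$
These constants do not depend on $q$, $s$ or $J$. We choose $J$ so large that the term $2^{-j}M_j$ is absorbed. Then $Y_{q,s}\lesssim\sum_{j\geq J}2^{js}(D_j+E_j)$.

It remains to sum the $E_j$. By (\ref{tame}),
$$\|\Phi\|_\omega\lesssim(\|a\|_{L^\infty}+\|u\|_{L^\infty})\|z\|_\omega+\|u\|_{L^\infty}^2\|a\|_\omega .$$
The quantity $Y_{q,s}+Y^\ell_{q,s}$ controls $\|z\|_\omega$ in $L^1_t\cap L^2_t$, and $\|a\|_\omega$ in $L^1_t\cap L^\infty_t$. Hence $\int_0^T\|\Phi\|_\omega\,dt\lesssim\eta(Y_{q,s}+Y^\ell_{q,s})$. As $u=m-\Phi_3$, the blocks $u_k$ with $J-5\leq k<J$ are bounded in $L^1L^q$ by $C(Y_{q,s}+Y^\ell_{q,s})$. Thus $\sum_{j\geq J}2^{js}E_j\lesssim\eta(Y_{q,s}+Y^\ell_{q,s})$, and we absorb the first term.
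\end{proof}

\subsection{Estimates in low frequencies}
For $j<J$ let $x_j=\tn{z_j}_j$ and $z_j^*=\cK_j*|z_j|$. Let $x_J=\|z^h\|_{L^1L^p\cap L^2L^p}$ and $z_J^*=|z^h|$. By Lemma \ref{cells} and H\"older's inequality in time, for $j<J$ and $p\leq q\leq\infty$,
\begin{gather}
[z_j^*]_{j,L^2L^\infty}+2^{j\frac Nb}[z_j^*]_{j,L^2L^b}+2^{j\sigma}[z_j^*]_{j,L^\infty L^2}\lesssim x_j,\label{x1}\\
\|z_j^*\|_{L^\infty L^q}+4^j\|z_j^*\|_{L^1L^q}\lesssim2^{j(\frac N2-\frac Nq-\sigma)}x_j.\label{x2}
\end{gather}

\begin{proposition}\label{low}
If $\|a\|_{L^\infty L^\infty}$ and $\sum_{j<J}x_j$ are small enough, then
$$\sum_{l<J}x_l\lesssim\|z_0\|_\sharp+\Big(\sum_{j\leq J}x_j\Big)^2 .$$
\end{proposition}
\begin{proof}
We claim that, for $k\leq j\leq J$,
\begin{equation}\label{bil}
\sN_j(z_k^*z_j^*)\lesssim x_kx_j\quad(k<J),\qquad\sN'_j(z_k^*z_j^*)\lesssim4^{(N+1)(j-k)}x_kx_j .
\end{equation}
Let first $j<J$. Each $j$-cell lies in a $k$-cell, so (\ref{x1}) bounds $z_k^*$ by $Cx_k$ in $L^2L^\infty$ on every $j$-cell. We put $z_j^*$ in $L^\infty L^2$ or in $L^2L^b$, and the first bound follows. When $N=2$, we estimate the $L^2L^2$ norm instead by putting both factors in $L^4L^4$. For the second bound we argue in the same way, but we use $\ell^p\cdot\ell^p\subset\ell^{p/2}$ over the cubes, and Lemma \ref{cells}.2 for $z_k^*$. If $k<j=J$, we put $z^h$ in $L^1L^p$ and use (\ref{x2}) with $q=\infty$ or $q=p$. If $k=j=J$, we put both factors in $L^2L^p$. This proves (\ref{bil}).

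By (\ref{mom}), $z_l=\cG(t)\D_lz_0+2^l\cD_l\D'_l\Phi(z)$, where the symbol of $\D_l'$ has the same support and the same bounds as that of $\D_l$. By (\ref{x2}), $\sum_{j<J}\|z_j\|_{L^\infty}$ is small. So Lemma \ref{para} applies and gives $\Phi(z)=\sum_{k\leq j\leq J}G_{jk}$. We take $L$ large in that lemma. We use (\ref{far}) if $l\leq j-5$ or $k=J$, and (\ref{near}) otherwise. With (\ref{bil}) we get, for some $\delta>0$,
$$x_l\lesssim\tn{\cG(t)\D_lz_0}_l+\sum_{k\leq j\leq J}2^{-\delta|j-l|}x_kx_j .$$
We conclude by summing over $l$.
\end{proof}

\subsection{Proof of the existence}
\subsubsection*{Construction of approximate solutions}
The operators $S_n-S_{-n}$ are uniformly bounded for $\|\cdot\|_\sharp$. On functions with spectrum in a fixed annulus, this norm is controlled by the $L^p$ norm. We multiply $(S_n-S_{-n})z_0$ by $\phi(x/R)$, where $\phi(0)=1$, $\widehat\phi\in C^\infty_0$ and $R$ is large. This gives Schwartz data $z_0^n\to z_0$ in $\mathcal S'$ with $\|z_0^n\|_\sharp\lesssim\e:=\|z_0\|_\sharp$. Let $z^n$ be the corresponding smooth solution on $[0,T^*)$. We drop the index $n$ in the next step.

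\subsubsection*{Uniform bounds}
Let $\cE(T)=\sum_{j<J}x_j+Y_{p,N/p}$, computed on $[0,T)$. By (\ref{x2}) and Bernstein's inequality,
\begin{equation}\label{ctrl}
x_J+Y^\ell_{p,N/p}+\|a\|_{L^\infty(B^{N/p}_{p,1})}+\|m^\ell\|_{L^\infty(B^{N/p}_{p,1})}+\|m^h\|_{L^2(B^{N/p}_{p,1})}\lesssim\cE .
\end{equation}
Suppose that $\cE$ is small. Then $\|u\|_{L^\infty}\lesssim\|m\|_{L^\infty}$ and $\|\n u\|_{L^\infty}\lesssim\|u\|_{L^\infty}+\|\n u^h\|_{L^\infty}$, so that $\eta\lesssim\cE$. Propositions \ref{high} and \ref{low} now give
$$\cE(T)\leq C\e+C\cE(T)^2 .$$
For $T<T^*$ the function $\cE$ is finite, nondecreasing and left continuous, and $\cE(0+)\lesssim\e$. It can jump only when $T$ enters a new time interval of a tiling, and then $\cE(T+)\leq2\cE(T)$. Hence, if $\e$ is small, $\cE(T)\lesssim\e$ for all $T<T^*$.

The energy inequality bounds $z$ in $L^\infty L^2$, so $Y^\ell_{2,k+1}\leq C_n(1+T)$. Proposition \ref{high} with $(q,s)=(2,k+1)$ then bounds $(a,m)$ in $H^k$ on bounded time intervals. Therefore $T^*=\infty$.

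\subsubsection*{Compactness arguments}
On bounded time intervals, $z^n$ and $u^n$ are bounded in $L^2(B^{N/p}_{p,1})$, and $\n u^n$ is bounded in $L^1(B^{N/p}_{p,1})$. By (\ref{NS}), $\p_tz^n$ is bounded in $L^1(B^{N/p-1}_{p,1})$. By the Aubin-Lions-Simon lemma, a subsequence of $z^n$ converges in $L^2_{loc}(\R^+\times\R^N)$ and almost everywhere. Since $\rho^n$ stays close to $1$, this is enough to pass to the limit in the weak formulation, including the data. By lower semicontinuity the limit satisfies $\cE(\infty)\lesssim\e$. Each block $z_j$ is continuous in time with values in $L^p$, and the series defining $\cE$ converge. This gives the time continuity in the theorem.

Only the last term of (\ref{est}) remains. Let $u'=m^\ell/(1+a^\ell)$. Then $|u-u'|\lesssim|z^h|$ and $|\n u'|\lesssim|\n z^\ell|$. Writing $u=u^h+S_J(u-u')+S_Ju'$, we obtain
$$|\n u(t,x)|\lesssim\|\n u^h(t)\|_{L^\infty}+\|z^h(t)\|_{L^\infty}+\sum_{j<J}2^jz_j^*(t,x).$$
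The first two terms have $L^1_t$ norm $\lesssim\cE$. During a time interval of length $R_j\geq1$, a particle travels a distance $O(R_j)$, and so it meets a bounded number of $j$-cells. By (\ref{x1}),
$$\int_0^\infty2^jz_j^*(t,X(t,y))\,dt\lesssim2^j[z_j^*]_{j,L^1L^\infty}\lesssim x_j .$$
This proves (\ref{est}).

\subsection{The proof of the uniqueness}
By embedding we may increase $p$, and assume $s=N/p<1$. The algebra $B=B^s_{p,1}$ is then stable under bi-Lipschitz changes of variables, by interpolation between $L^p$ and $\dot W^{1,p}$. Smooth functions vanishing at $0$ act on it in a locally Lipschitz way.

Consider two solutions in the class (\ref{class}) with the same data, one of which is the solution constructed above. Its density satisfies $\|a(t)\|_B\lesssim\e$ for all $t$. By connectedness it is therefore enough to prove that they agree on a short interval $[0,T]$.

Let $X^i$ be the flows, $\bar u^i=u^i\circ X^i$ and $H^i=\n X^i-I=\int_0^t\n\bar u^i$. The matrix $\n X^i$ solves a linear differential equation whose coefficient $\n u^i\circ X^i$ is in $L^1_T(B)$. So $\n\bar u^i\in L^1_T(B)$, and $\|H^i\|_{L^\infty_T(B)}\to0$ as $T\to0$. The mass equation gives $\rho^i\circ X^i\,\det\n X^i=\rho_0$.

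We test the momentum equation with $\psi=\phi(t,(X^i)^{-1}(t,x))$, where $\phi$ is a test function. This is justified by mollifying in $x$, because $\n\psi$ is bounded and continuous, $\p_t\psi\in L^2L^\infty$, and $\psi(0)=\phi(0)$ is smooth. We find
$$\p_t(\rho_0\bar u^i)-\cA\bar u^i=\dv\big(\Sigma(H^i)\n\bar u^i+\Pi(a_0,H^i)\big),\qquad(\rho_0\bar u^i)_{|t=0}=m_0,$$
where $\Sigma$ and $\Pi$ are smooth and vanish at the origin. Let $v=\bar u^1-\bar u^2$ and $n=\rho_0v$. Then $\p_tn-\cA v=\dv F$ and $n(0)=0$, with
\begin{equation}\label{F}
\|F\|_{L^1_T(B)}\lesssim\big(\|H^1\|_{L^\infty_T(B)}+\|\n\bar u^2\|_{L^1_T(B)}+T\big)\|\n v\|_{L^1_T(B)} .
\end{equation}

We now repeat the construction (\ref{eff}) for all $j\in\mathbb Z$. Let $V_j=S_jn/S_j\rho_0$ and $v^\sharp_j=\D_jn-\widetilde\D_j(V_j\D_ja_0)$. Then $v_j^\sharp(0)=0$ and
$$\p_tv^\sharp_j-\cA v^\sharp_j=\cA(\D_jv-v^\sharp_j)+\dv\D_jF-\widetilde\D_j(\p_tV_j\,\D_ja_0).$$
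As in (\ref{U}) and (\ref{Gam}),
$$\|\p_tV_j\|_{L^\infty}\lesssim2^j\|(\n v,F)\|_{L^\infty},\qquad\sum_j2^{j(s+1)}\|\D_jv-v^\sharp_j\|_{L^p}\lesssim\|a_0\|_B\|\n v\|_B .$$
By (\ref{heat}) we conclude that $\|\n v\|_{L^1_T(B)}\lesssim\|F\|_{L^1_T(B)}+\|a_0\|_B\|\n v\|_{L^1_T(B)}$. Since $a_0$ is small, (\ref{F}) forces $v=0$ for small $T$. Hence the flows coincide, and so do the solutions. \hfill$\Box$

\section{Proof of Corollaries \ref{co1} and \ref{co2}}\label{s5}
\subsection{Proof of Corollary \ref{co1}}
Replacing $p$ by $\max(p,4)$ and $p_1$ by $\max(p_1,2)$ preserves the hypotheses. Let $\frac1{r_0}=\frac1p+\frac1{p_1}$. The proof of Theorem \ref{th1} uses the data only through the norm $\|z_0\|_\sharp$. So we may split $z_0$ into pieces and apply (\ref{sharpnorm}) to each with its own pair $(r,\tau)$, taking $\alpha$ close enough to $2$ for all of them. Recall also that any fixed finite set of blocks need only be bounded in $L^p$.

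The piece $(a_0,u_0)$ is small for $(r,\tau)=(2,\frac N2-1)$. It remains to treat $a_0u_0$, which we expand by Bony's decomposition. Since $N/r_0>1$, the usual product law \cite[Chapter 2]{BCD} shows that $a_0u_0$ is small in $B^{N/p-1}_{p,1}$.

The terms of the decomposition that involve only blocks of negative index are small in $B^{N/2-1}_{2,1}$. The only other term that reaches the frequencies $2^j$ with $j<-10$ is $F=\sum_{k\geq-1}\D_ka_0\widetilde\D_ku_0$. It is small in $L^{r_0}$, again because $N/r_0>1$. If $r_0\leq2$, Bernstein's inequality shows that the low frequencies of $F$ are small in $B^{N/2-1}_{2,1}$. If $r_0>2$, then $N\geq3$, and the condition $r_0<\frac{4N}{N+1}$ means that $\tau_*(r_0)>0$. We take $r=r_0$ and $0<\tau<\tau_*(r_0)$. Both low frequency weights in (\ref{data}) are then summable. \hfill$\Box$

\subsection{Proof of Corollary \ref{co2}}
We take $\cE=\sum_{j<J}x_j+Y_{p,s}+Y_{q,N/q}$. Then $x_J\lesssim Y_{p,s}$, and (\ref{x2}) gives $Y^\ell_{p,s}+Y^\ell_{q,N/q}\lesssim\cE$. The other bounds in (\ref{ctrl}) hold with $q$ in place of $p$, so $\eta\lesssim\cE$. We apply Proposition \ref{low} once and Proposition \ref{high} twice, and get $\cE\leq C\e+C\cE^2$. The rest of Section \ref{s4} applies with $q$ in place of $p$. \hfill$\Box$

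\section{The proof of Theorem \ref{th2}}\label{s6}
Let $h$ be a small power of $2$, $T=1/h$ and $\gamma=\frac{N-1}2$. If $z$ solves (\ref{NS}), then $Z(t,y)=z(t/h,y/h)$ solves the same system with the viscosities multiplied by $h$. We denote the corresponding linear semigroup by $\cG_h$. We treat two cases together. Case A proves statements 1 and 2, and case B proves statement 3:
$$\mbox{A:}\quad\mathsf w(y)=\la y/T\ra,\quad V=T;\qquad\qquad\mbox{B:}\quad\mathsf w(y)=\la|y|-T\ra,\quad V=1 .$$
We fix a large $K$. Then $\int\mathsf w^{-K}dy\sim T^{2\gamma}V$. We set $\ell=|\log h|^{1/2}$ if $N=2$ and $\ell=1$ otherwise, and $\eta=c_1/\ell$ with $c_1$ a small constant. We define $\kappa$ by $h\kappa^2T^\gamma=\eta/V$. Note that $\kappa\leq h^{1/4}$.

For statements 1 and 3 the data are
\begin{equation}\label{cex}
\rho_0=1,\qquad m_0(x)=\kappa\,\psi(hx)\sin(10x_2)\,e_1 .
\end{equation}
The envelope $\psi$ is chosen below. It is real, radial and Schwartz, has spectrum in $\{|\xi|\leq6\}$, and satisfies $|\psi|\lesssim\mathsf w^{-K}$. Thus
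$$\|m_0\|_{L^p}\lesssim h^{\frac{N-1}4-\frac{2N}p}\ \mbox{ in case A},\qquad\|m_0\|_{L^p}\lesssim h^{\frac{N-3}4-\frac{2N-1}p}\ \mbox{ in case B}.$$
These exponents are positive under the hypotheses of statements 1 and 3. Since $m_0$ is odd, $u(t,0)=0$ as long as the solution is smooth. We shall show that $Z$ is close to the free wave
$$Z_L(t)=(a_L,m_L)(t)=-\frac{h\kappa^2}{400\mu}\,\cG_h(t)\big(0,\p_1(\psi^2)e_1\big).$$

\subsection{Upper bounds for the free wave}
The Fourier transform of the unit sphere has the form $\sum_\pm e^{\pm i|x|}\varsigma_\pm(|x|)$, where $\varsigma_\pm$ are symbols of order $-\gamma$. We use polar coordinates and integrate by parts in the radial frequency. For radial $f$ and $\varrho=2^j$ this gives
\begin{equation}\label{rad}
|e^{\pm it|D|}\D_jf(y)|\lesssim\varrho^N\la\varrho y\ra^{-\gamma}\sum_{\pm,\pm}\int\la\varrho(t\pm|y|\pm|y'|)\ra^{-K}\la\varrho y'\ra^{-\gamma}|f(y')|\,dy' .
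\end{equation}
The same holds if $\D_j$ is replaced by a radial multiplier with similar support and bounds. We take $f=\psi^2$, $\varrho\lesssim1$ and $0\leq t\leq T$.

In case A the right side is $\lesssim(\varrho T)^\gamma\la\varrho y\ra^{-\gamma}\lesssim T^\gamma\la y\ra^{-\gamma}$. So the square of the $L^4$ norm is $\lesssim\ell T^{2\gamma}$. When $N=2$, we use $\|f\|_{L^2}\lesssim T$ to control the region $|y|\geq T$.

In case B we use $\la\varrho y\ra^{-\gamma}\la\varrho(t\pm|y|\pm|y'|)\ra^{-K}\lesssim\varrho^{-\gamma}\la t-|y'|\ra^{-\gamma}$. The right side of (\ref{rad}) is then $\lesssim T^\gamma\la T-t\ra^{-\gamma}$.

The function $\D_jf$ itself satisfies the same $L^\infty$ and $L^4$ bounds. We now use (\ref{split}), rescaled, and sum over $j$ thanks to the derivative $\p_1$. For $0\leq t\leq T$ we obtain
\begin{equation}\label{ZL}
\begin{aligned}
&\mbox{A:}&&\|Z_L\|_{L^\infty}\lesssim\eta/T,&&\|Z_L\|_{L^4}^2\lesssim\ell\eta^2/T^2;\\
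&\mbox{B:}&&\|Z_L\|_{L^\infty}\lesssim\eta\la T-t\ra^{-\gamma},&&\|Z_L\|_{L^4}^2\leq\|Z_L\|_{L^2}\|Z_L\|_{L^\infty}\lesssim\eta^2\la T-t\ra^{-\gamma}.
\end{aligned}
\end{equation}
As $Z_L$ has bounded spectrum, its derivatives obey the same bounds.

\subsection{Choice of the envelope}
Let $\mathsf s(t,\xi)=e^{-h\nu t|\xi|^2/2}\sin(t\varpi)/\varpi$, where $\varpi=|\xi|\sqrt{1-h^2\nu^2|\xi|^2/4}$. Then $\widehat a_L$ is a constant multiple of $h\kappa^2\xi_1^2\,\mathsf s\,\widehat{\psi^2}$. In computing values at $y=0$ we may replace $\xi_1^2$ by $|\xi|^2/N$, since $\psi$ is radial. Let $\sK_t$ be the kernel of $\widetilde\D_0|D|^2\mathsf s(t,D)$. By (\ref{rad}) with $f=\delta_0$,
$$|\sK_t|+|\p_t\sK_t|\lesssim T^{-\gamma}\la|y|-t\ra^{-2K}\quad\mbox{for }T/2\leq t\leq T .$$
Fix a nonzero $\vartheta\geq0$ in $C_0^\infty(\frac12,1)$. We define a kernel $\sK$ and a linear form $\Lambda$ by
$$
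\begin{aligned}
&\mbox{A:}&&\sK=\int\vartheta(t/T)\cos t\;\p_t\sK_t\,dt,&&\Lambda(a)=\int\vartheta(t/T)\cos t\;\p_ta(t,0)\,dt;\\
&\mbox{B:}&&\sK=\sK_T,&&\Lambda(a)=\widetilde\D_0a(T,0).
\end{aligned}
$$
In both cases
$$|\sK|\lesssim T^{-\gamma}\mathsf w^{-K},\qquad\|\sK\|_{L^2}^2\gtrsim V,\qquad\Lambda(a_L)=c\,h\kappa^2\int\psi^2\sK\,dy+O(h^{10}),$$
where $c\neq0$ is a constant. In case B the lower bound is Plancherel's identity. In case A it holds because $|\widehat\sK|\gtrsim T$ on a shell of width $\sim1/T$ around the unit sphere. The error $O(h^{10})$ occurs only in case A. It comes from the frequencies away from the unit sphere, where we integrate by parts in $t$.

Choose a constant $L$ such that $\{\mathsf w\leq L\}$ carries half of $\|\sK\|^2_{L^2}$. Let $\psi_1=\phi*1_{\{\mathsf w\leq L\}}$, where $\phi\geq0$ is a radial Schwartz function with spectrum in the unit ball and $\phi(0)>0$. Then $\psi_1\geq0$, and $\psi_1\gtrsim1$ on $\{\mathsf w\leq L\}$. With $\psi_2=T^\gamma\sK$ we have
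$$\int\big((\psi_1+\psi_2)^2-(\psi_1-\psi_2)^2\big)\sK\,dy=4T^\gamma\int\psi_1\sK^2\,dy\gtrsim T^\gamma V .$$
So one of the two choices $\psi=\psi_1\pm\psi_2$ gives
\begin{equation}\label{lower}
|\Lambda(a_L)|\gtrsim\eta .
\end{equation}

\subsection{The oscillating flow creates the wave}
In this step we use the original variables and $0\leq t\leq1/h$. We expand (\ref{mom}) formally in powers of $\kappa$, and let $z^{(i)}$ be the coefficient of $\kappa^i$. Thus $z^{(1)}=\cG(t)z_0/\kappa$, and $z^{(i)}$ is the Duhamel integral of the terms of degree $i$ in $\mathcal N$.

The spectrum of $z^{(i)}$ lies in balls of radius $O(h)$ centered at the points $10ne_2$, with $|n|\leq i$ and $n\equiv i$ modulo $2$. We call the part with $n=0$ the mean part, and the rest the oscillating part. On oscillating parts, $\cG(t)$ has norm $O(e^{-ct})$ in every $L^q$. On mean parts, derivatives cost a factor $h$, so $\cG(\pm t)$ is bounded and $\cG(-t)=I+O(ht)$.

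Let $\Psi_q=\|\psi(h\cdot)\|_{L^q}$ for $q=2,\infty$. By induction on $i$, the oscillating part of $z^{(i)}$ is $O(e^{-c_it}\Psi_q)$ in $L^q$, and its mean part is $O(h\Psi_q)$. Indeed, an oscillating source contains an oscillating factor. A mean source carries a derivative, and contains either an oscillating factor or two mean factors.

The symbol of $\cG(t)$ and its derivatives decay exponentially near $\pm10e_2$. At these two points it acts on $(0,e_1)$ as multiplication by $e^{-100\mu t}$. Hence, in $L^q$,
$$z^{(1)}=\big(0,e^{-100\mu t}\psi(hx)\sin(10x_2)e_1\big)+O(he^{-ct}\Psi_q).$$
So the mean part of the source of $z^{(2)}$ is $-\frac h2e^{-200\mu t}\big(0,(\p_1\psi^2)(hx)e_1\big)$, up to $O(h^2e^{-ct}\Psi_2)$ in $L^2$. We integrate in time. At $t=1/h$, the mean part of $\kappa^2z^{(2)}$ equals $Z_L(1,hx)$, up to $O(h^2\kappa^2\Psi_2)$ in $L^2$. The term $z^{(3)}$ has no mean part.

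The sum $\bar z=\sum_{i\leq n}\kappa^iz^{(i)}$ solves (\ref{mom}) up to an error $O(\kappa^{n+1}\Psi_2)$ in $H^k$, and $\int_0^{1/h}\|\bar z\|_{W^{k+2,\infty}}dt\lesssim\kappa$. Since $\kappa\leq h^{1/4}$ and $\Psi_2\lesssim h^{-N}$, Lemma \ref{stab} shows that $z$ exists up to time $1/h$. It also shows that $\|z-\bar z\|_{H^k}$ is smaller than any prescribed power of $h$, once $n$ is large. At $t=1/h$ the oscillating parts are exponentially small.

We return to the rescaled variables and set $W=Z-Z_L$. We have proved that
\begin{equation}\label{W1}
\|W(1)\|_{H^k}\lesssim h\kappa^2(h+\kappa^2)\|\psi\|_{L^2}+h^{10}\lesssim\eta V^{-1/2}(h+\kappa^2).
\end{equation}

\subsection{Conclusion}
We apply Lemma \ref{stab} on $[1,T]$, with viscosity factor $h$ and $\bar z=Z_L$. The error term is at least quadratic in $Z_L$, so its $H^k$ norm is $\lesssim\|Z_L\|_{L^4}^2$. By (\ref{ZL}), $\int_0^T\|Z_L\|_{W^{k+2,\infty}}dt\lesssim\eta$. As long as $\int_1^t\|W\|_{H^k}\leq1$ and $\|W\|_{H^k}$ is small, (\ref{ZL}) and (\ref{W1}) therefore give
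$$\mbox{A:}\quad\|W(t)\|_{H^k}\lesssim\frac\eta T\big(h^{1/2}+\ell\eta\big);\qquad\mbox{B:}\quad\|W(t)\|_{H^k}\lesssim\eta h+\eta^2\la T-t\ra^{1-\gamma}.$$
In case B we have $\gamma>2$, since $N\geq6$. So in both cases these bounds and their integrals over $[1,T]$ are $O(\eta)$. By continuity, the solution exists on $[1,T]$ and satisfies them there.

Let $a$ now denote the first component of $Z$, so that $\p_t(a-a_L)$ is minus the divergence of the second component of $W$. In both cases we get $|\Lambda(a-a_L)|\lesssim\eta(h^{1/2}+c_1)$. If $c_1$ and $h$ are small, (\ref{lower}) gives $|\Lambda(a)|\gtrsim\eta$.

In case B this is statement 3. In case A we have $\p_ta(t,0)=-\rho\,\dv u(t,0)$, since $u(t,0)=0$. Hence $\int_0^T|\dv u(t,0)|\,dt\gtrsim\eta$, and this integral is invariant under the rescaling. As $\e_n$ is at most a positive power of $h$, statement 1 follows.

For statement 2 we keep $\psi$ and $\kappa$ from case A, and take
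$$\rho_0=1,\qquad m_0(x)=h\kappa^2\big(\n\widetilde\D_0\psi^2\big)(hx).$$
This momentum is odd, $\cP m_0=0$, and $\|z_0\|_{p,r,\tau}\lesssim h^{\tau+\frac{N+1}2-\frac{2N}r}$. Let $Z_L$ be the free wave with these data. Then (\ref{ZL}) and (\ref{lower}) hold with the same proofs, and $W(0)=0$. The argument of this subsection applies on $[0,T]$. \hfill$\Box$

\section{Appendix}
\begin{lemma}\label{comm}
With $\Gamma_j$ as in (\ref{Gam}), $\|[\D_j,u]a\|_{L^q}+2^{-j}\|[\p_i\D_j,u]a\|_{L^q}\lesssim\Gamma_j$.
\end{lemma}
\begin{proof}
Write $u=S_{j-5}u+\sum_{k\geq j-5}u_k$. In the commutator with $S_{j-5}u$, only the blocks $a_k$ with $|k-j|\leq2$ contribute. The mean value theorem bounds it by the first term of $\Gamma_j$. In the other commutator we estimate the two terms separately, with $a$ in $L^\infty$.
\end{proof}

The next lemma is a pointwise form of Meyer's linearization (see \cite[Chapter 2]{BCD}), applied twice.

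\begin{lemma}\label{para}
Assume that $\|a\|_{L^\infty}$ and $\sum_{j<J}\|z_j\|_{L^\infty}$ are at most $\frac12$. Then $\Phi(z)=\sum_{k\leq j\leq J}G_{jk}$, where, for all $l<J$ and all $L$,
$$|\D'_lG_{jk}|\lesssim2^{-L(l-j)_+}\cK_l*(z_k^*z_j^*),\qquad|\D'_lG_{jk}|\lesssim2^{-L(j-k)}\cK_l*(z_k^*z_j^*)\quad\mbox{if }l\leq j-5 .$$
\end{lemma}
\begin{proof}
Let $\zeta_j=z_j$ for $j<J$ and $\zeta_J=z^h$. For $k<J$ set
$$\Xi_k=\int_0^1\Phi''(S_kz+tz_k)\,dt,\qquad\Xi'_k=\int_0^1(1-t)\Phi''(S_kz+tz_k)\,dt .$$
Their $n$-th derivatives are $O(2^{nk})$. Since $\Phi(0)=0$ and $\Phi'(0)=0$,
$$\Phi'(S_jz)=\sum_{k<j}\Xi_kz_k,\qquad\Phi(z^\ell)=\sum_{j<J}\big(\Phi'(S_jz)z_j+\Xi'_j(z_j,z_j)\big).$$
We set $G_{jk}=\Xi_k(z_k,\zeta_j)$ for $k<j\leq J$, $G_{jj}=\Xi'_j(z_j,z_j)$ for $j<J$, and $G_{JJ}=\Phi(z)-\Phi(z^\ell)-\Phi'(z^\ell)z^h$. Since $\Phi$ is a polynomial of degree two in $m$ and $m^\ell$ is bounded, $|G_{JJ}|\lesssim|z^h|^2$.

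Thus $|G_{jk}|\lesssim z_k^*z_j^*$ in all cases, and $|\n^LG_{jk}|\lesssim2^{Lj}z_k^*z_j^*$ for $j<J$. This gives the first bound, and the second one when $k=j$.

If $k<j$ and $l\leq j-5$, the spectrum of $S_{j-3}(\Xi_kz_k)\zeta_j$ does not meet that of $\D'_l$. So we may replace $\Xi_kz_k$ by $\sum_{i\geq j-3}\D_i(\Xi_kz_k)$. This sum is bounded by $C\sum_{i\geq j-3}2^{-L(i-k)}\cK_i*z_k^*\lesssim2^{-L(j-k)}z_k^*$.
\end{proof}

\begin{lemma}\label{stab}
Let $k>\frac N2+2$ be an integer, and multiply the viscosities by $h\in(0,1]$. Let $z$ be a smooth solution. Let $\bar z\in C([0,T];H^\infty)$ solve (\ref{mom}) with an additional source $(0,\mathcal R)$. Set $\Theta=\|\bar z\|_{W^{k+2,\infty}}+\|z-\bar z\|_{H^k}$. As long as $\Theta$ is small, we have, uniformly in $h$,
$$\|(z-\bar z)(t)\|_{H^k}\leq Ce^{C\int_0^t\Theta}\Big(\|(z-\bar z)(0)\|_{H^k}+\int_0^t\|\mathcal R\|_{H^k}\Big).$$
\end{lemma}
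\begin{proof}
Let $\bar u=\bar m/(1+\bar a)$ and $(d,v)=(a-\bar a,u-\bar u)$. The $H^k$ norms of $(d,v)$ and of $z-\bar z$ are comparable. We have
$$\p_td+u\cdot\n d+\rho\dv v=f_1,\qquad\p_tv+u\cdot\n v+\frac{P'(\rho)}\rho\n d-\frac h\rho\cA v=f_2,$$
with $\|(f_1,f_2)\|_{H^k}\lesssim\Theta\|(d,v)\|_{H^k}+\|\mathcal R\|_{H^k}$. Apply $\p^\beta$ with $|\beta|\leq k$, and multiply the two equations by $\frac{P'(\rho)}\rho\p^\beta d$ and $\rho\,\p^\beta v$. The first order terms are then symmetric. Together with their commutators and the derivatives of the weights, they contribute $O(\Theta\|(d,v)\|^2_{H^k})$.

The viscous term gives a dissipation $ch\|\n v\|^2_{H^k}$. Its commutator $h[\p^\beta,\rho^{-1}]\cA v$ is $O(h\Theta\|\n v\|_{H^k})$ in $L^2$. By Young's inequality it is absorbed by the dissipation, at the cost of a term $C\Theta^2\|v\|_{H^k}^2$. Gronwall's lemma concludes the proof.
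\end{proof}

\end{document}
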